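# Fasel's Euler class of a unimodular row: a short proof for all noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Kallen proved that a formula of Fasel defines a homomorphism $\mathrm{Um}_{n+1}(R)/E_{n+1}(R)\to E^n(R)$ when $R$ is a noetherian ring containing an infinite field and $3\le \dim R\le 2n-3$. We give a short proof that uses only prime avoidance and the defining relations of the two groups. It does not require $R$ to contain a field.

## 1. Introduction

Throughout, $R$ is a commutative noetherian ring and $n\ge2$. We write $\langle a\rangle$ for the ideal generated by the entries of a row $a$. The unit ideal has infinite height. The group $E_m(R)$ generated by elementary matrices acts on the right on the set $\mathrm{Um}_m(R)$ of unimodular rows of length $m$.

### The two groups

The *Euler class group* $E^n(R)$ of Bhatwadekar and Sridharan [BS1, BS2] is the abelian group with the following presentation (see [K3, §1.2]). The generators are the pairs $(J,\omega)$, where $J$ is an ideal of height $n$ and $\omega$ is a row of $n$ generators of $J/J^2$. The relations are:

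- **(E1)** $(K\cap L,\omega)=(K,\omega_K)+(L,\omega_L)$ if $K,L$ are comaximal of height $n$, where $\omega_K,\omega_L$ are the images of $\omega$.
- **(E2)** $(J,\omega)=0$ if $\omega$ lifts to a row of generators of $J$.
- **(E3)** $(J,\omega g)=(J,\omega)$ for $g\in E_n(R/J)$.

We also allow $J=R$, with class $0$; the relations remain valid. The group is usually considered for $\dim R\le 2n-3$. Outside that range we take the same presentation as its definition.

If $2\le\dim R\le 2n-2$, the orbit set $\mathrm{Um}_{n+1}(R)/E_{n+1}(R)$ is an abelian group, denoted $\mathit{WMS}_{n+1}(R)$ [K1, Theorem 4.1]. Its addition is described in [K2, Lemma 3.2 and Theorem 3.3]. Any two orbits have representatives $(p,z)$ and $(q,z)$ with $z\in R^n$ and $p+q=1$, and their sum is the orbit of $(pq,z)$.

### The theorem

Write a row of length $n+1$ as $(a\mid b)$, with $a\in R^n$ and $b\in R$. Call it *admissible* if it is unimodular and $\operatorname{ht}\langle a\rangle\ge n$. By Krull's theorem, $\langle a\rangle$ then has height $n$ or equals $R$. Fasel's formula assigns to an admissible row the class

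$$[a\mid b]=\bigl(\langle a\rangle,\ (\bar a_1,\dots,\bar a_{n-1},\overline{a_nb})\bigr)\in E^n(R).$$

This makes sense because $b$ is a unit modulo $\langle a\rangle$. It is the map called $\phi_0$ in [K3].

**Theorem.** *Let $R$ be any commutative noetherian ring and let $n\ge 2$.*

1. *There is a unique $E_{n+1}(R)$-invariant map $\phi:\mathrm{Um}_{n+1}(R)\to E^n(R)$ such that $\phi(a\mid b)=[a\mid b]$ for all admissible rows.*
2. *If $(p,z)$ and $(q,z)$ are unimodular and $p+q=1$, then $\phi(pq,z)=\phi(p,z)+\phi(q,z)$.*

*In particular, if $2\le\dim R\le 2n-2$, Fasel's formula induces a homomorphism $\mathit{WMS}_{n+1}(R)\to E^n(R)$.*

### Previous results

For even $n=\dim R$, the formula already appears in [BS1, §7]. Fasel proposed it for both parities. In the range $3\le\dim R\le 2n-3$, it was known to give a homomorphism in each of these cases (see [K3, §1.3]):

- $n=\dim R$, by Das and Zinna [DZ, Theorem 3.6];
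- $R$ is a domain, by Das and Zinna [DZ, Remark 3.11];
- $R$ contains an infinite field, by van der Kallen [K3, Theorem 3.4].

For smooth algebras over a field, Lerbet [L] interprets the map in $\mathbb A^1$-homotopy theory.

### What is new

The Theorem contains all three cases. To my knowledge it is new for general noetherian rings. The main contribution is a simpler proof.

Das and Zinna proceed through a closer study of $E^n(R)$. Van der Kallen first defines $\phi$ on rows whose last two entries lie in no minimal prime. He shows by a case analysis that $\phi$ is constant along elementary paths of such rows. To extend $\phi$, he proves two connectivity results: one for Zariski open subsets of $SL_{n+1}(F)$, with $F$ an infinite field, and one for the set of such rows in an orbit [K3, Propositions 2.1 and 2.6].

We need neither connectivity result, and we use nothing about $E^n(R)$ beyond its presentation. The key step is to show directly that $[a\mid b]$ depends on $a$ only modulo $b$, **with no condition on $b$** (Proposition 3). This defines $\phi$ on all unimodular rows at once and leaves only one kind of elementary operation to check.

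Section 2 consists of known elementary facts, which we reprove. Rule (R3) there, and the idea of using it to remove a choice, come from [K3, Lemma 3.1]; compare [DZ, Proposition 3.4]. The final calculation in Section 5 follows [K2, §3].

## 2. Preliminaries

Call an element of $R$ *generic* if it lies in no minimal prime. An element *avoids* a set of primes if it lies in none of them.

**Lemma 1 (prime avoidance).**

(a) *Let $c\in R$, let $I$ be an ideal, and let $S$ be a finite set of primes, none containing $Rc+I$. Then some element of $c+I$ avoids $S$.*

(b) *Let $(a\mid b)$ be unimodular and $0\le k<n$. Suppose that only finitely many primes of height at most $k$ contain $a_1,\dots,a_k$ but not $b$. Then $(a\mid b)$ can be made admissible by adding multiples of $b$ to $a_{k+1},\dots,a_n$.*

*Proof.* (a) We may assume there are no inclusions among the members of $S$. Let $I'$ be the product of $I$ and the members of $S$ that do not contain $c$. The remaining members do not contain $I'$, so some $t\in I'$ avoids them. Then $c+t$ avoids $S$.

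(b) By (a), we can add a multiple of $b$ to $a_{k+1}$ so that it avoids the primes in the hypothesis. Now every prime containing $a_1,\dots,a_{k+1}$ but not $b$ has height at least $k+1$. Those of height $k+1$ are minimal over $\langle a_1,\dots,a_{k+1}\rangle$, so they are finite in number and we can repeat the step. At the end $\operatorname{ht}\langle a\rangle\ge n$, because no prime containing $\langle a\rangle$ contains $b$. ∎

The hypothesis of (b) holds whenever $\operatorname{ht}\langle a_1,\dots,a_k\rangle\ge k$. Taking $k=0$, or taking $k=1$ and renumbering, gives:

> **(M)** Every unimodular row $(a\mid b)$ can be made admissible by changing $a$ modulo $b$. If a given entry $a_i$ is generic, this can be done without changing $a_i$.

**Lemma 2.** *The following hold whenever the rows involved are admissible.*

- **(R1)** $[a\varepsilon\mid b]=[a\mid b]$ *for* $\varepsilon\in E_n(R)$.
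- **(R2)** $[a\mid b+c]=[a\mid b]$ *for* $c\in\langle a\rangle$.
- **(R3)** $[x,u\mid v]=-[x,v\mid u]$ *for* $x\in R^{n-1}$ *and* $u,v\in R$.

*Proof.* Let $J=\langle a\rangle$. Rule (R1) follows from (E3), since $\operatorname{diag}(1,\dots,1,\bar b)$ normalizes $E_n(R/J)$. Rule (R2) holds because $a_nc\in J^2$.

For (R3), the ideals $\langle x,u\rangle$ and $\langle x,v\rangle$ are comaximal, with intersection $\langle x,uv\rangle$. Both $[x,u\mid v]$ and $[x,v\mid u]$ are defined using the image of the row $(x,uv)$, which generates this intersection. So their sum is zero by (E1) and (E2). ∎

## 3. Definition of the map

**Proposition 3.** *If $(a\mid b)$ and $(a'\mid b)$ are admissible and $a\equiv a' \pmod b$, then $[a\mid b]=[a'\mid b]$.*

*Proof.* By (R1), we may multiply $a$ and $a'$ by the same element of $E_n(R)$.

*Case 1: for some $i$, the entries $a_i$ and $a_i'$ are equal and generic.* After a signed permutation in $E_n(R)$, we have

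$$a=(x,u),\qquad a'=(x+b\lambda,u),$$

with $u$ generic and $x,\lambda\in R^{n-1}$. By Lemma 1(a), choose a generic $v\equiv b\pmod u$. The row $(x,v\mid u)$ is unimodular, so (M) gives $y\equiv x\pmod u$ such that $(y,v\mid u)$ is admissible. Note that $y+v\lambda\equiv x+b\lambda\pmod u$. Then

$$
\begin{aligned}
[x,u\mid b]&=[y,u\mid v] &&\text{by (R1), (R2)}\\
&=-[y,v\mid u] &&\text{by (R3)}\\
&=-[y+v\lambda,v\mid u] &&\text{by (R1)}\\
&=[y+v\lambda,u\mid v] &&\text{by (R3)}\\
&=[x+b\lambda,u\mid b] &&\text{by (R1), (R2).}
\end{aligned}
$$

All these rows are admissible, since in each one the first $n$ entries generate $\langle a\rangle$, $\langle y,v\rangle$ or $\langle a'\rangle$.

*Case 2: the general case.* By Lemma 1(a), we can make $a_1$ generic by adding to it a combination of the other entries of $a$. Apply the same operation to $a'$.

Let $S$ consist of the minimal primes and the height one primes containing $a_1$. This set is finite, and no member contains $\langle a'\rangle$, since $n\ge2$. So we can make $a_2'$ avoid $S$ by adding to it a combination of the other entries of $a'$. The same operation on $a$ does not change $a_1$.

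Now $a_1$ and $a_2'$ are generic and $\operatorname{ht}\langle a_1,a_2'\rangle\ge2$. Apply Lemma 1(b) with $k=2$ to $(a_1,a_2',a_3,\dots,a_n\mid b)$; if $n=2$, this row is already admissible. We obtain an admissible row $(c\mid b)$ with

$$c\equiv a\pmod b,\qquad c_1=a_1,\qquad c_2=a_2'.$$

By Case 1, $[a\mid b]=[c\mid b]=[a'\mid b]$. ∎

For any unimodular row $(a\mid b)$, we can now define

$$\phi(a\mid b)=[a'\mid b],\qquad\text{where } a'\equiv a \pmod b \text{ and } (a'\mid b)\text{ is admissible}.$$

Such an $a'$ exists by (M), and the value is independent of it by Proposition 3. The map $\phi$ extends Fasel's formula. By its definition and (R1),

$$\phi(a\varepsilon+b\lambda\mid b)=\phi(a\mid b)\qquad\text{for all }\varepsilon\in E_n(R),\ \lambda\in R^n.\tag{1}$$

## 4. Invariance: proof of part 1

Uniqueness holds because every orbit contains an admissible row, by (M). In view of (1), it remains to prove that

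$$\phi(a\mid b)=\phi(a\mid b+ra_i)\tag{2}$$

for every unimodular $(a\mid b)$, every $r\in R$ and every $i\le n$.

*Neither side of (2) changes when we add multiples of $b$ to the entries $a_j$ with $j\neq i$.* For the left side this is (1). For the right side, let $\lambda\in R^n$ with $\lambda_i=0$. Then

$$a+b\lambda=(a-ra_i\lambda)+(b+ra_i)\lambda$$

and $a-ra_i\lambda\in aE_n(R)$, so (1) applies again. We now prove (2) in three steps.

(i) *Suppose $a_i$ is generic.* By the observation above and (M), we may assume that $(a\mid b)$ is admissible. Then (2) is (R2).

(ii) *Suppose $\langle a\rangle$ lies in no minimal prime.* Applying Lemma 1(a) to each entry in turn, we find $a'\in aE_n(R)$ with all entries generic. Write $ra_i=\sum_j r_ja_j'$. By (1) and $n$ applications of (i),

$$\phi(a\mid b)=\phi(a'\mid b)=\phi(a'\mid b+ra_i)=\phi(a\mid b+ra_i).$$

(iii) *In general,* pick $j\ne i$. By the observation and Lemma 1(a), we may assume that $a_j$ avoids the minimal primes not containing $b$. A prime containing $b$ cannot contain $\langle a\rangle$. So (ii) applies. ∎

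## 5. Additivity: proof of part 2

Write $z=(x\mid b)$ with $x=(x_2,\dots,x_n)$. The three rows

$$(p,x\mid b),\qquad(q,x\mid b),\qquad(pq,x\mid b)$$

are unimodular. By (1), their values under $\phi$ are unaffected if we change $x$ modulo $b$, or replace $(p,q)$ by $(p+t,q-t)$ with $t\in bR$. We use these changes to make all three admissible. We cannot always make $pq$ generic, since $p(1-p)=0$ in $\mathbb F_2$, but less will suffice.

Let $P_1,\dots,P_m$ be the minimal primes that are not maximal ideals and do not contain $b$. Each $R/P_j$ is a domain but not a field, so it is infinite, and so are its nonzero ideals. Hence we can choose $t_j\in b\prod_{l\ne j}P_l$ with $p+t_j\not\equiv0,1\pmod{P_j}$. Taking $t=\sum_j t_j$, we may assume that $pq$ avoids $P_1,\dots,P_m$.

A prime of height at most one that contains $pq$ but not $b$ is now minimal over $\langle pq\rangle$, because any strictly smaller prime is one of the $P_j$. So there are finitely many such primes. By Lemma 1(b) with $k=1$, we may assume that $(pq,x\mid b)$ is admissible. The other two rows are then admissible as well.

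The ideals $K=\langle p,x\rangle$ and $L=\langle q,x\rangle$ are comaximal, with intersection $\langle pq,x\rangle$. Moreover,

$$pq=p-p^2\equiv p\pmod{K^2},\qquad pq=q-q^2\equiv q\pmod{L^2}.$$

Therefore (E1) gives

$$[pq,x\mid b]=[p,x\mid b]+[q,x\mid b].$$

This proves part 2. The last assertion of the Theorem follows from the description of addition in $\mathit{WMS}_{n+1}(R)$ recalled in Section 1. ∎
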